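\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Om}{{\bf\Omega}}
\newcommand{\ez}{{\bf e}}
\newcommand{\ltr}{l_{\rm tr}}
\newcommand{\E}{{\sf E}}
\newcommand{\Lc}{{\cal L}}

\begin{document}

\title{Multiple neutron scattering on spin fluctuations in disordered quantum ferromagnets beyond the small-angle approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiple elastic scattering of neutrons on critical spin fluctuations in a disordered itinerant ferromagnet is studied by means of the full transport equation for a plate. It is proved that the transmitted intensity is the sum of an explicit small-angle series and a diffuse term, with an error exponentially small in the thickness $L$. The error bound is uniform in the angle, the correlation length and the mean free path $l$, and it allows for logarithmic corrections to scaling. In a thick plate the series reduces to single scattering attenuated by $\exp(-L/l)$, whereas the diffuse term falls only as $1/L$. Hence, contrary to an earlier prediction, weak localization does not make the intensity exponentially small. It preserves at every thickness the critical forward divergence, which for conventional fluctuations is lost beyond two transport mean free paths.
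\end{abstract}

\maketitle

\section{Introduction}

In a disordered metal the magnetization is coupled to diffusive electron modes. Because of this weak localization effect, the spin correlation function at the ferromagnetic quantum critical point behaves in three dimensions as $1/q$ instead of $1/q^2$ \cite{KB96}. Later work added logarithmic corrections to this law \cite{BKMS} and found a wide region with effective exponents \cite{KB14}. Reviews are given in Refs.~\cite{Brando,KB26}.

Critical scattering of neutrons in a thick sample is multiple. It is usually described by the small-angle theory of Moli\`ere \cite{Moliere}, which Maleyev and Toperverg \cite{MT} applied to Ornstein--Zernike fluctuations. They found a power law with an exponent depending on the thickness. The same approximation underlies the work on fractal media \cite{Maleyev95} and on the inverse problem \cite{Aristov}.

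Skryabin and Chukin \cite{SC} applied this theory to the $1/q$ law. They concluded that weak localization makes the small-angle intensity proportional to $\exp(-L/l)$, and thus exponentially smaller than for conventional fluctuations. Here $L$ is the thickness and $l$ the mean free path. For the $1/q$ law, however, half of all collisions deflect the neutron by more than $60^\circ$, so that the full transport equation is needed.

Two tools for that equation are known from radiative transfer. The first is the diffusion asymptotics of a thick plate for a fixed regular cross section \cite{Chandra,Hulst,Amic}, justified by boundary layer theory \cite{BLP,BSS}. It contains no forward peak and cannot be uniform near a critical point. The second is the subtraction of a small-angle solution, used in numerical work \cite{Romanova,Budak}. To our knowledge, no bound on the remainder has been given that survives when the forward cross section diverges or $l$ tends to zero.

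In this paper we prove such a bound for all thicknesses, Eq.~(\ref{main1}). For a thick plate it leads to
\begin{equation}
I(\theta)\simeq n_0L\,\sigma(q)\,e^{-L/l}
+\frac{3}{4\pi}\,\frac{\ltr K(1)K(\cos\theta)}{L+2z_0}.
\label{intro}
\end{equation}
Here $n_0$ is the density of magnetic atoms, $\sigma(q)$ the differential cross section and $\ltr$ the transport mean free path. The escape function $K$ is of order unity and the extrapolation length $z_0$ is of order $\ltr$. For $\theta\le\pi/3$ the relative error is exponentially small in $L/\ltr$, uniformly down to zero angle and up to the critical point. Equation~(\ref{intro}) covers conventional fluctuations, the $1/q$ law, its logarithmic corrections and the crossovers between them. It disproves the exponential suppression predicted in Ref.~\cite{SC}. We also show that the Maleyev--Toperverg law holds for the full transport equation, and find its exact amplitude.

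\section{Spin correlations in a disordered quantum ferromagnet}

As in Ref.~\cite{SC}, collisions are taken to be elastic, with the cross section $\sigma(q)=gG(q)$. Here $g$ is a constant and $G$ is the static correlation function. In the theory of Ref.~\cite{KB96}, for three dimensions,
\begin{equation}
G^{-1}(q)=t+a_1q+a_2q^2 ,
\label{KB}
\end{equation}
where $t$ measures the distance to the transition and the susceptibility is $\chi\propto1/t$. The Ornstein--Zernike form corresponds to $a_1=0$.

According to Ref.~\cite{BKMS}, at $t=0$ and small $q$ the linear term must be replaced by a multiple of $q/\varphi[2\ln(k_F/q)]$, where $k_F$ is the Fermi momentum and
\begin{equation}
\varphi(x)=\sum_{n\ge0}\frac{(cx)^n}{n!}\Big(\frac23\Big)^{n(n-1)/2},\qquad c>0 .
\end{equation}
Since $\varphi'(x)=c\varphi(2x/3)$, the local exponent of this term, $1+2\varphi'/\varphi$, tends to unity as $q\to0$. In the pre-asymptotic region the effective exponent is about $5/3$ \cite{KB14,Brando}.

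To treat these cases together we use only bounds on local exponents. Let $k$ be the momentum of the incident particle. Throughout the paper the total cross section is finite, although arbitrarily large, and
\begin{equation}
0\le-qG'(q)/G(q)\le2,\qquad 0<q\le2k .
\label{A}
\end{equation}
Thus $G$ does not increase and $q^2G$ does not decrease. In Sec.~\ref{thick} we use the stronger condition
\begin{equation}
G^{-1}=u(q)+a_2q^2,\qquad 0\le qu'/u\le\alpha<2 ,
\label{B}
\end{equation}
with $u>0$ and $a_2\ge0$. Equation~(\ref{KB}) satisfies it with $\alpha=1$ for all $t,a_1\ge0$ that are not both zero. The logarithmically corrected form satisfies it at small $q$ with any $\alpha$ between 1 and 2. Any continuation to finite $t$ and larger $q$ that respects Eq.~(\ref{B}) is allowed.

\section{Transport cross section and mean free paths}

For scattering from the direction $\Om$ to $\Om'$ through an angle $\theta$, put $r=|\Om-\Om'|=2\sin(\theta/2)$. Then $q=kr$, the element of solid angle is $2\pi r\,dr$, and the scattering rate per unit path and solid angle is $w(r)=n_0\sigma(kr)$. We define three lengths,
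\begin{equation}
\frac1l=\int w\,d\Om,\quad
\frac1\ltr=\int\frac{r^2}{2}\,w\,d\Om,\quad
\frac1{l_0}=4\pi w(2).
\end{equation}
Equation~(\ref{A}) gives $w(2)\le w(r)\le4w(2)/r^2$, whence
\begin{equation}
l\le l_0,\qquad l_0/2\le\ltr\le l_0 .
\label{lengths}
\end{equation}

For electrons, with $k=k_F$, this means that the elastic transport rate is fixed by $G(2k_F)$ to within a factor of two at any density, in line with the argument of Fisher and Langer \cite{FL}. At low density $G(2k_F)$ reduces to $G(0)\propto\chi$, which is the electron result of Ref.~\cite{SC}.

In the derivations below the unit of length is $l_0$. The rate then splits into an isotropic part and a remainder,
\begin{equation}
w=\frac1{4\pi}+w_1,\quad
0\le w_1\le w\le\frac1{\pi r^2},\quad
|w_1'|\le\frac{2}{\pi r^3}.
\label{w1}
\end{equation}
Unless stated otherwise, $C$ and the constants in $O(\cdot)$ are pure numbers. In particular, they do not depend on $G$, $l$, $L$ or the angle.

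\section{Transport equation for neutrons in a plate}

Let a unit flux fall along the normal $\ez$ on the nonabsorbing plate $0<z<L$, and let $\mu=\Om\cdot\ez$. The angular flux $\psi(z,\Om)$ obeys
\begin{equation}
\mu\,\partial_z\psi=\Lc\psi\equiv\int w(|\Om-\Om'|)\,[\psi(\Om')-\psi(\Om)]\,d\Om' .
\label{rte}
\end{equation}
The incoming values are $\delta(\Om-\ez)$ at $z=0$ and zero at $z=L$. The scattered intensity $I$ is defined by
\begin{equation}
\psi(L,\Om)=e^{-L/l}\delta(\Om-\ez)+I(\theta),\quad \mu=\cos\theta>0 .
\end{equation}
Relations between angular densities are understood to hold almost everywhere. Because of the isotropic part of $w$, the probability of escape after a collision is bounded below for any given plate. Iteration in the number of collisions is therefore a contraction in the $L^1$ norm, and the solution with an integrable scattered part is unique.

Write $\Lc f=\Lc_1f+\langle f\rangle-f$, where $\Lc_1$ has the kernel $w_1$ and the brackets denote the average over directions. We introduce the small-angle series
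\begin{equation}
\Phi(z,\Om)=e^{-z/l}\sum_{n\ge1}\frac{z^n}{n!}\,w_1^{*n}(|\Om-\ez|),
\label{Phi}
\end{equation}
where $w_1^{*n}$ is the $n$-fold convolution on the sphere. It differs from the scattered part of the Goudsmit--Saunderson distribution \cite{GS}, the spherical form of Moli\`ere's formula, only by the constant $(1-e^{-z})/4\pi$.

The distribution $\Psi=e^{-z/l}\delta(\Om-\ez)+\Phi$ has total weight $e^{-z}$ and satisfies $\partial_z\Psi=\Lc\Psi-e^{-z}/4\pi$. Following the idea of Refs.~\cite{Romanova,Budak}, we put $\psi=\Psi+B$. Then
\begin{gather}
\mu\,\partial_zB-\Lc B=Q,
\label{Beq}\\
Q=(1-\mu)\,\partial_z\Phi+e^{-z}/4\pi .
\label{Q}
\end{gather}
The incoming values of $B$ are zero at $z=0$ and $-\Phi(L,\Om)$ at $z=L$.

\section{Small-angle part of the intensity}

We first show that $Q$ is bounded. Estimating the derivative of Eq.~(\ref{Phi}) term by term would produce the factor $1/l$, which may be arbitrarily large, so we use another representation.

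Let ${\bf X}$ be the position at ``time'' $z$ of a random walk on the sphere that starts at $\ez$ and jumps with the kernel $w_1$. Averages over the walk are denoted by $\E$. The jump lengths $r_i$ form a Poisson process with intensity $2\pi zrw_1\,dr\le2z\,dr/r$. Put $V=\sum r_i^3$ and $M=\max r_i$, with $M=0$ if there are no jumps.

The function $e^z\Phi$ is the density of ${\bf X}$ for walks with at least one jump. We insert $1=\sum_ir_i^3/V$ in each term of Eq.~(\ref{Phi}). Jumps of given lengths commute, since each is diagonal in spherical harmonics. The jump $i$ can therefore be moved to the last place. This version of Mecke's formula \cite{LP} gives
\begin{equation}
\Phi=ze^{-z}\,\E F(x,V),\qquad F(x,V)=\frac{x^3w_1(x)}{x^3+V},
\label{rep}
\end{equation}
where $x=|\Om-{\bf X}|$ and $\Om\ne\ez$. Let $D=(x^3+V)^{1/3}$, so that $D\ge x$ and $D\ge M$. By Eq.~(\ref{w1}),
\begin{equation}
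F\le\frac1{\pi D^2},\quad|\partial_xF|\le\frac8{\pi D^3},\quad|\partial_VF|\le\frac1{\pi D^5}.
\label{Fb}
\end{equation}

For fixed jump lengths the mean of ${\bf X}\cdot\ez$ is $\prod(1-r_i^2/2)$. All factors have modulus at most one, so the mean of $|{\bf X}-\ez|^2$ does not exceed $\sum r_i^2$. At fixed $M>0$ the other lengths form the same Poisson process restricted to $(0,M)$, and the mean of $\sum r_i^2$ is at most $(1+z)M^2$. Using $|\Om-\ez|^2\le2x^2+2|{\bf X}-\ez|^2$, we find
\begin{equation}
\E\big[\,|\Om-\ez|^2D^{-2}\,\big|\,M\big]\le4+2z .
\label{cond}
\end{equation}
This also holds for $M=0$, when $D=|\Om-\ez|$. In particular, $\E F$ is finite for all $z$, and its Poisson series can be differentiated.

The derivative $\partial_z\E F$ is the mean change of $F$ caused by one more jump, integrated with the jump rate. A jump of length $r$ changes $x$ by at most $r$ and increases $V$ by $r^3$. If $r\le D/2$, the quantity $(x^3+V)^{1/3}$ stays above $D/2$ during this change, and Eq.~(\ref{Fb}) gives $|\Delta F|\le Cr/D^3$. If $r>D/2$, the new value of $D$ is at least $r$, and $|\Delta F|\le C/D^2$.

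Let $\Lambda(\rho)=\int_{r>\rho}w_1\,d\Om$. The jump rate is at most $2\,dr/r$, so that $\Lambda(D/2)\le\Lambda(M)+2\ln2$. Adding the two ranges of $r$ we get
\begin{equation}
|\partial_z\E F|\le C\,\E\big\{[1+\Lambda(M)]\,D^{-2}\big\}.
\label{der}
\end{equation}
The probability that $M\le\rho$ is $e^{-z\Lambda(\rho)}$. Hence $z\Lambda(M)$ exceeds $y$ with probability at most $e^{-y}$, and
\begin{equation}
z\,\E\Lambda(M)\le1 .
\label{EL}
\end{equation}
It is this inequality that removes the dependence on $l$.

Since $1-\mu=|\Om-\ez|^2/2$, Eqs.~(\ref{rep})--(\ref{EL}) yield
\begin{equation}
(1-\mu)\big(\Phi+|\partial_z\Phi|\big)\le C(1+z)^2e^{-z}.
\label{key}
\end{equation}
Thus $|Q|\le Ce^{-z/2}$, and the incoming value of $B$ at $z=L$ is $O(e^{-L/2})$.

\section{Diffuse part of the intensity}

Consider first the half-space $z>0$ and the equation $\mu\partial_zv-\Lc v=Q$, with any source $|Q|\le Ce^{-z/2}$ and any incoming value $|v_0|\le C$. We need boundary layer estimates with constants independent of $w$.

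Let $(Z_\tau,\Om_\tau)$ be a neutron path traced backwards, so that $dZ_\tau/d\tau=-\mu_\tau$ and the direction jumps with the kernel $w$. Its generator is ${\cal A}=-\mu\partial_z+\Lc$. If $T$ is the time at which the path reaches the surface, the bounded solution is given by the usual formula \cite{BLP}
\begin{equation}
v(z,\Om)=\E\Big[v_0(\Om_T)+\int_0^TQ(Z_\tau,\Om_\tau)\,d\tau\Big].
\label{FK}
\end{equation}

To estimate it, take $f=\exp(\epsilon\mu-\epsilon z/\ltr)$ with $\epsilon=1/8$. Since $\Lc\mu=-\mu/\ltr$,
\begin{align}
\frac{{\cal A}f}{f}&=\int w\,\big[e^{\epsilon(\mu'-\mu)}-1-\epsilon(\mu'-\mu)\big]\,d\Om'\nonumber\\
&\ge e^{-\epsilon\mu}\,\frac{\sinh\epsilon}{\epsilon}-1+\epsilon\mu
\ge\ln\frac{\sinh\epsilon}{\epsilon}>0 .
\end{align}
The integrand is nonnegative, and in the second line we kept only the isotropic part of $w$. By Eq.~(\ref{lengths}), $e^{-\epsilon-z/4}\le f\le e^\epsilon$. Integration of ${\cal A}f$ along the path therefore gives
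\begin{equation}
\E\int_0^Te^{-Z_\tau/4}\,d\tau\le C .
\label{occ}
\end{equation}
Further, ${\cal A}(z-\ltr\mu)=0$. Thus $Z_\tau-\ltr\mu_\tau$, stopped at $T$, is a martingale bounded below, and it has a finite limit. With Eq.~(\ref{occ}) this shows that $T<\infty$ with probability one. It follows that $|v|\le C$. It also follows that a bounded solution without a source, in the half-space or in the plate, is bounded by its incoming values.

Next consider the moments $J=\langle\mu v\rangle$ and $\Pi=\langle\mu^2v\rangle$ \cite{Chandra}. They obey
\begin{equation}
J'=\langle Q\rangle,\qquad\Pi'=-J/\ltr+\langle\mu Q\rangle .
\label{mom}
\end{equation}
The limit of $J$ at large $z$ must vanish, because $\Pi$ is bounded. Hence $J=O(e^{-z/2})$ and $\Pi=v_\infty/3+O(e^{-z/2})$, which defines the constant $v_\infty$. Put $\tilde v=v-v_\infty$, and let $S(z)$ be the supremum of $|\tilde v|$ over all directions and all depths not less than $z$. As $\langle\mu^2\tilde v\rangle=O(e^{-z/2})$ and $\langle1-\mu^2\rangle=2/3$,
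\begin{equation}
|\langle\tilde v\rangle|\le\tfrac23S(z)+Ce^{-z/2}.
\end{equation}
The moment identities thus act as an effective absorption. A related device is used for boundary layers in gases \cite{UYY}.

We now write the equation as
$\mu\partial_z\tilde v-\Lc_1\tilde v+\tilde v=\langle\tilde v\rangle+Q$
and integrate it for a time $z$ along a backward path with the kernel $w_1$. A path starting at depth $z$ or deeper has depth at least $z-\tau$ at time $\tau$. Therefore
\begin{equation}
S(z)\le e^{-z}S(0)+\int_0^ze^{y-z}\big[\tfrac23S(y)+Ce^{-y/2}\big]\,dy .
\end{equation}
The right-hand side $H(z)$ satisfies $H'\le-H/3+Ce^{-z/2}$, and so
\begin{equation}
|v(z,\Om)-v_\infty|\le Ce^{-z/3}.
\label{layer}
\end{equation}

We apply this result twice. First take $Q=0$ and $v_0=\mu$, so that $0\le v\le1$. Then $m=z-\ltr\mu+\ltr v$ has zero incoming value and solves the Milne problem. It has the form
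\begin{equation}
m=z-\ltr\mu+z_0+\beta(z,\Om),\quad|\beta|\le Ce^{-z/3},
\label{milne}
\end{equation}
with $z_0=\ltr v_\infty$. The escape function is $K(\mu)=m(0,-\Om)/\ltr$ for $\mu>0$. Here $\Pi$ is constant, so $v_\infty=3\Pi(0)$, and
\begin{equation}
\mu\le K(\mu)\le1+\mu,\qquad\tfrac38\le z_0/\ltr\le\tfrac78 .
\label{Kb}
\end{equation}

Second, let $B_\infty$ be the half-space solution with the source (\ref{Q}) and $v_0=0$, and let $b$ be its limit. Both $\Psi+B_\infty$ and $m$ solve Eq.~(\ref{rte}). The operator $\Lc$ is symmetric and commutes with $\Om\to-\Om$, so the integral
\[
\int\mu\,(\Psi+B_\infty)(z,\Om)\,m(z,-\Om)\,d\Om
\]
does not depend on $z$. It equals $\ltr K(1)$ at $z=0$ and $4\pi b\,\ltr/3$ at infinity. Hence $b=3K(1)/4\pi$.

Returning to the plate, consider
\begin{equation}
\hat B=B_\infty-b+b\,\frac{m(L-z,-\Om)-\beta(z,\Om)}{L+2z_0}.
\end{equation}
This function solves Eq.~(\ref{Beq}) exactly. At $z=0$ and $\mu>0$ we have $B_\infty=m=0$, and Eq.~(\ref{milne}) gives $\hat B=b\beta(L,-\Om)/(L+2z_0)$. At $z=L$ and $\mu<0$ we have $m(0,-\Om)=0$. In both cases $\hat B=O(e^{-L/3})$. The difference $B-\hat B$ has no source and has incoming values $O(e^{-L/3})$, so it is of this order everywhere.

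Setting $z=L$, $\mu>0$ and restoring the unit of length, we arrive at the first main result. For every $G$ satisfying Eq.~(\ref{A}) with a finite total cross section, every $L>0$ and $0<\theta<\pi/2$,
\begin{gather}
\big|I(\theta)-\Phi(L,\Om)-I_d(\theta)\big|\le Ce^{-L/3l_0},
\label{main1}\\
I_d(\theta)=\frac3{4\pi}\,\frac{\ltr K(1)K(\cos\theta)}{L+2z_0},
\label{Id}
\end{gather}
with one numerical constant $C$. Expression (\ref{Id}) is the classical thick-plate term \cite{Hulst,Amic}. Equation~(\ref{main1}) shows that the series (\ref{Phi}) contains the entire critical divergence at any thickness.

\section{Multiple scattering in a thick plate}
\label{thick}

We now sum the series for $L\ge4$ under condition (\ref{B}). In this case $1/w=U(r)+ar^2$, where $a\ge0$ and $U/r^\alpha$ does not increase. Let $\rho$ be the root of $U(\rho)=a\rho^2$, or $\rho=2$ if there is no root below 2. Then
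\begin{align}
r^2w(r)&\ge1/2\pi, && \rho<r\le2,\label{out}\\
r^2w(r)&\le(2/\pi)(r/\rho)^{2-\alpha}, && r\le\rho.\label{in}
\end{align}
The first inequality follows from $U\le ar^2$ and $4a\le1/w(2)=4\pi$. The second follows from $U(r)\ge U(\rho)(r/\rho)^\alpha$ and $1/U(\rho)\le2w(\rho)\le2/\pi\rho^2$.

The term $n=1$ of Eq.~(\ref{Phi}) equals $Lwe^{-L/l}+O(Le^{-L})$. The other terms are nonnegative. We divide them according to whether the longest jump exceeds $r_c=\rho e^{-L/4}$.

For walks in which it does, we repeat the derivation of Eq.~(\ref{rep}), now moving the longest jump to the last place. Their contribution to $\Phi$ is at most
\begin{multline}
Le^{-L}\,\E\big[w_1(x)\,;\,x>\max(M,r_c)\big]\\
\le\frac L\pi\,e^{L/2}\,e^{-L}\,\E\big[\max(M,\rho)^{-2}\big].
\label{long}
\end{multline}
For $\rho\le r\le2$, the probability of $M\le r$ multiplied by $e^{-L}$ does not exceed $\exp(-L\int_{r'>r}w\,d\Om)$. By Eq.~(\ref{out}) this is at most $(r/2)^L$. Consequently
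\begin{multline}
e^{-L}\,\E\big[4\max(M,\rho)^{-2}\big]\\
\le\int_0^\infty\min(e^{-L},y^{-L/2})\,dy\le2e^{2-L},
\end{multline}
and the contribution (\ref{long}) is $O(Le^{-L/2})$.

In the remaining walks all jumps are shorter than $r_c$. By Eq.~(\ref{in}) the total rate $\eta$ of such jumps satisfies
\begin{equation}
\eta\le\frac4{2-\alpha}\,e^{-(2-\alpha)L/4}.
\end{equation}
If $n$ jumps lead to a distance $r$ from $\ez$, one of them has length at least $r/n$. Moving it to the last place, we bound the $n$-fold convolution by $n\eta^{n-1}w(r/n)\le n^3\eta^{n-1}w(r)$. These walks therefore contribute at most
\begin{equation}
Lw(r)\,e^{-L/l}\sum_{n\ge2}\frac{n^3(L\eta)^{n-1}}{n!}.
\end{equation}
The sum is $O(L\eta)$, with a constant depending only on $\alpha$.

Together with Eq.~(\ref{main1}) this gives the second main result. For every $G$ satisfying Eq.~(\ref{B}), every $L\ge4l_0$ and $0<\theta<\pi/2$,
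\begin{align}
I(\theta)={}&n_0L\,\sigma(q)\,e^{-L/l}\big[1+O(e^{-(2-\alpha)L/5l_0})\big]\nonumber\\
&+I_d(\theta)+O(e^{-L/3l_0}).
\label{main2}
\end{align}
The constant in the first error term depends only on $\alpha$, and that in the second is a pure number. From Eq.~(\ref{Kb}),
\begin{equation}
\frac{3\cos\theta}{4\pi}\,\frac{\ltr}{L+2\ltr}\le I_d(\theta)\le\frac{3\ltr}{\pi L}.
\label{Idb}
\end{equation}
Hence for $\theta\le\pi/3$ both errors are exponentially small relative to the sum of the two main terms, as stated after Eq.~(\ref{intro}).

\section{Conventional fluctuations and weak localization effects}

We begin with Ornstein--Zernike fluctuations, $G\propto1/(\xi^{-2}+q^2)$, where $\xi$ is the correlation length. As $\xi\to\infty$ the rate becomes $w=1/(2\pi\ltr r^2)$ and $l$ tends to zero. Since Eq.~(\ref{main1}) is uniform in $l$, any weak limit of the transmitted distribution differs from the limit of $\Psi$ by a bounded function.

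Put $s=L/\ltr$. The identity
$\int_{-1}^1[1-P_n(\mu)](1-\mu)^{-1}d\mu=2\sum_{j=1}^nj^{-1}$
shows that for $n\ge1$ the Legendre moments $\int\Psi P_n\,d\Om$ tend to
\begin{equation}
\exp\Big(-s\sum_{j=1}^n\frac1j\Big)=\frac{e^{-\gamma_Es}}{(n+\frac12)^{s}}\,[1+O(n^{-2})],
\label{leg}
\end{equation}
where $\gamma_E$ is Euler's constant. Here and in Eq.~(\ref{MTlaw}) the error constants may depend on $s$. For $0<s<2$ the moments of $r^{s-2}$ are
\[
2^s\pi\,\frac{\Gamma(s/2)}{\Gamma(1-s/2)}\,
\frac{\Gamma(n+1-s/2)}{\Gamma(n+1+s/2)},
\]
and the last ratio equals $(n+\frac12)^{-s}[1+O(n^{-2})]$. Subtracting the matching multiple of $r^{s-2}$ leaves moments $O(n^{-s-2})$, whose Legendre series converges uniformly. At the critical point, therefore,
\begin{equation}
I=\frac{e^{-\gamma_Es}\,\Gamma(1-s/2)}{2^s\pi\,\Gamma(s/2)}\Big(\frac qk\Big)^{s-2}+O(1),\quad s<2 .
\label{MTlaw}
\end{equation}
The exponent is that of Ref.~\cite{MT}, now obtained with all large-angle collisions included. For $s>2$ the series with the moments (\ref{leg}) itself converges uniformly, and the critical intensity is bounded.

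For thick plates the same holds at any $\xi$. With $y=1/(1+4k^2\xi^2)$ we have $w(0)=w(2)/y$ and $l_0/l=\ln(1/y)/(1-y)$. In units of $l_0$, and for $L\ge1$,
\begin{equation}
Lw(0)e^{-L/l}\le\frac L{4\pi}\,y^{(L-1)/(1-y)}\le\frac L{4\pi}\,e^{1-L}.
\end{equation}
Equation~(\ref{main2}) then reduces to
\begin{equation}
I=I_d+O(e^{-L/3l_0}),\qquad L\ge4l_0,
\label{OZ}
\end{equation}
uniformly in $\xi$ and $\theta$. For conventional fluctuations the forward peak is thus exponentially small however close the system is to the transition.

Now let weak localization be present. Since $\Phi\ge0$, Eqs.~(\ref{main1}) and (\ref{Idb}) give
\begin{equation}
I(\theta)\ge\frac{3\cos\theta}{4\pi}\,\frac{\ltr}{L+2\ltr}-Ce^{-L/3l_0}.
\label{lower}
\end{equation}
For the cross section $\sigma\propto1/(\xi^{-1}+q)$ of Ref.~\cite{SC} one has $l\le l_0\le2l$ at every $\xi$. For $L\gg l$ the small-angle intensity is therefore at least of order $l/L$, both for $q\xi\gg1$ and for $q\xi\ll1$. At the critical point $l_0=2l$ and $\ltr=3l/2$, and Eq.~(\ref{main2}) becomes
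\begin{equation}
I\simeq\frac{L}{4\pi l}\,\frac kq\,e^{-L/l}
+\frac9{8\pi}\,\frac{l\,K(1)K(\cos\theta)}{L+2z_0}.
\label{crit}
\end{equation}

The factor $\exp(-L/l)$ of Ref.~\cite{SC} belongs to the first term only. In that work Moli\`ere's integral was restricted to $\lambda>1$, where $\lambda$ is the variable conjugate to the angle. This discards the broad component, formed by neutrons that are deflected through large angles and later return to the forward direction. That component dominates Eq.~(\ref{crit}) except at $\theta\lesssim(L/l)^2e^{-L/l}$.

Let us compare Eq.~(\ref{KB}) for $a_1>0$ and for $a_1=0$, with all other parameters equal. The linear term can only increase $l$, $\ltr$ and $l_0$. Suppose that $\theta\le\pi/3$ and that $L$ exceeds a sufficiently large numerical multiple of the larger $l_0$. By Eqs.~(\ref{Idb}), (\ref{OZ}) and (\ref{lower}), the ratio of the intensities with and without weak localization is then bounded below by a positive number. Moreover, for $a_1>0$ the length $l$ has a nonzero limit as $t\to0$, so the first term of Eq.~(\ref{main2}) diverges together with $G(q)$. At fixed $L$ the ratio therefore tends to infinity as $t$ and $\theta$ tend to zero.

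Finally, let $R=G(0)/G(2k)\propto\chi$. The height of the peak relative to $I_d$ is of order $R(L/l_0)^2e^{-L/l}$. Whenever $l/l_0$ has a nonzero limit at the transition, the peak rises above the background up to the thickness
\begin{equation}
L_*=l\,[\ln R+2\ln\ln R+O(1)],\qquad R\to\infty,
\end{equation}
where the last term depends on that limit. The logarithmic corrections to scaling do not alter this relation.

\section{Conclusion}

We have found the intensity transmitted through a plate with critical spin fluctuations, including all orders of scattering and all angles of deflection. The error bounds in Eqs.~(\ref{main1}) and (\ref{main2}) remain valid up to the critical point. In a thick sample the intensity consists of a peak with the shape of the single scattering cross section, and a background proportional to $\ltr/L$.

Weak localization acts on the peak through the total cross section. For conventional fluctuations this cross section diverges at the transition, and the numerous small deflections remove the forward singularity when $L>2\ltr$. The diffusive modes keep it finite. A finite fraction of the neutrons then crosses the plate with only one collision, and the singularity survives at any thickness. In this sense weak localization enhances the critical small-angle scattering from thick samples.

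These results concern the static cross section used in Ref.~\cite{SC} and an infinite plate without absorption. Energy transfer, which matters at the lowest temperatures, is not included. The functions $K$ and $z_0$ have been bounded rather than evaluated in closed form, and the constants in the error terms have not been optimized.

\end{document}
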